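\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Fe}{F_{\epsilon}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\R}{\mathbb{R}}

\title{Optimal rates for the imputed distribution function in surveys with zero inflated data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Survey variables with many zeros can be imputed from a mixture regression model. Gelein and Chauvet proved that their random imputation gives a pointwise consistent estimator of the distribution function when the errors are absolutely continuous, and left the balanced version open. We find the exact worst-case rate of both procedures, the balanced one being run on a bounded number of units at a time. This rate can be arbitrarily slow, and it is the $\sqrt n$ rate only if the errors have a bounded density. We then replace least squares by a minimum distance estimator, and obtain the optimal $\sqrt n$ rate for every error distribution. With a logistic model for the zeros, the uniform distance to the complete data estimator satisfies an inequality of Dvoretzky--Kiefer--Wolfowitz type, without any condition on the errors or on the auxiliary variables. We also give a balanced draw whose imputation error is $O(\log n/n)$ over the whole distribution function.
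\end{abstract}

\noindent{\small{\it Keywords:} balanced imputation, concentration function, cube method, minimum distance, mixture model, quantiles.}

\section{Introduction}

When a survey item is missing for some units, the statistical office usually releases one completed file. Its users estimate totals, but also proportions and quantiles, often in domains that the imputer did not foresee. The imputed values should therefore reproduce the whole distribution of the variable, at the $\sqrt n$ rate available with complete data. This is delicate in business surveys, where many values are zero and the others are often heaped or heavy-tailed.

Haziza, Nambeu and Chauvet (2014) used a mixture regression model to impute such variables. Gelein and Chauvet (2018) added a random residual to the imputed value. Their main result, Proposition~3, states that the mean square error of the imputed distribution function at a fixed point is $o(1)$, if the errors are absolutely continuous with finite variance, the auxiliary variables are bounded and well conditioned, and the draws are independent. They also proposed a balanced procedure, based on the cube method (Deville and Till\'e, 2004; Chauvet, Deville and Haziza, 2011). Its theory was left open, as was the estimation of quantiles.

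For the regression model without zeros, Chauvet and Do Paco (2018) give a pointwise consistency result for balanced imputation, again without a rate and for absolutely continuous errors. Boistard, Chauvet and Haziza (2016) study double robustness. Limit theorems are available for hot-deck imputation under uniform response (Chen, Rao and Sitter, 2000) and, for independent data under smoothness conditions, for kernel and regression imputation (Cheng and Chu, 1996; Qin, Rao and Ren, 2008; Chen and Yu, 2016). The recent results of An, Dagdoug and Haziza (2026) and Dagdoug and Haziza (2026) concern means. We know of no $\sqrt n$ bound for the distribution function under regression imputation that covers arbitrary errors.

In this work, we ask whether $o(1)$ can be replaced by $O(n^{-1})$ for every error distribution. For the procedures of Gelein and Chauvet the answer is no. Their worst-case mean square error is of exact order $n^{-1}+Q(n^{-1/2})^2$, where $Q$ is the concentration function of the errors. The answer becomes yes if we keep their imputation mechanism and change only the estimator of the regression coefficient. No continuity, moment, boundedness or rank condition is then needed. If the zeros follow a monotone index model, such as the logistic one, we also remove the assumptions on the estimation of that model, and we obtain a sub-Gaussian bound in the uniform norm for every sample size. In addition, we propose a balanced draw which makes the imputation variance negligible at all points of the distribution function at once.

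Section~\ref{sec2} contains the notation, and Section~\ref{sec3} the existing and the proposed methods. The results are stated in Section~\ref{sec4}, the main one being Proposition~\ref{pmain}. Section~\ref{sec5} lists what remains open, and the Appendix contains the proofs.

\section{Theoretical set-up}\label{sec2}

A sample $s$ of fixed size $n\ge2$ is drawn from a population $U$ of size $N$. The membership indicators are $\delta_i$, and the inclusion probabilities are $\pi_i>0$ and $\pi_{ij}$. We put $d_i=\pi_i^{-1}$, $w_i=d_i/\sum_{k\in s}d_k$ and $\bar w=\max_{i\in s}w_i$. The population distribution function and its complete data estimator are
\[
F_N(t)=\frac1N\sum_{i\in U}1(y_i\le t),\qquad \hat F_N(t)=\sum_{i\in s}w_i1(y_i\le t).
\]
Unit $i$ responds ($r_i=1$) with an unknown probability $p_i$. Let $s_r$ be the set of respondents and $s_m=s\setminus s_r$ the set of recipients. With imputed values $y_i^*$, we estimate $F_N$ and $t_y=\sum_{i\in U}y_i$ by
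\[
\hat F_I(t)=\sum_{i\in s_r}w_i1(y_i\le t)+\sum_{i\in s_m}w_i1(y_i^*\le t),\qquad
\hat t_{yI}=\sum_{i\in s_r}d_iy_i+\sum_{i\in s_m}d_iy_i^*.
\]

The imputation model is
\begin{equation}\label{model}
y_i=\eta_i\{z_i^\top\beta+\sqrt{v_i}\,\epsilon_i\},\qquad \Pr(\eta_i=1)=\phi_i=f(u_i,\gamma).
\end{equation}
Here $\eta_i\in\{0,1\}$, the function $f$ is known with values in $[0,1]$, and the $\epsilon_i$ have a common unknown distribution function $\Fe$. The quantities $z_i\in\R^p$, $u_i\in\R^q$ and $v_i>0$ are non-random and known on $s$, and we put $x_i=z_i/\sqrt{v_i}$. The design is non-informative and the data are missing at random: $s$ and all the variables $r_i,\eta_i,\epsilon_i$ are mutually independent. As in Gelein and Chauvet (2018), $\eta_i$ is observed on $s_r$. This is automatic if $z_i^\top\beta+\sqrt{v_i}\epsilon_i\ne0$ almost surely. The donors form the set $s_d=\{j\in s_r:\eta_j=1\}$, of size $m$.

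We write $E_p$ for the design expectation given the $y_i$, and $E_I,V_I$ for the expectation and variance over the imputation draw alone. Let $P_i(t)=\Pr(y_i\le t)$, and
\[
Q(x)=\sup_t\{\Fe(t+x)-\Fe(t)\},\qquad x\ge0.
\]
This concentration function is non-decreasing and subadditive, with $Q(0)=0$ and $Q\le1$. We write $\|\cdot\|_\infty$ for the supremum over $t$. For a random variable, $\|X\|_k=(E|X|^k)^{1/k}$ and $\|X\|_{\sg}=\sup_{k\ge2}k^{-1/2}\|X\|_k$. The letter $c$ stands for positive absolute constants. By Markov's inequality,
\begin{equation}\label{tail}
\|X\|_{\sg}\le L\quad\Longrightarrow\quad \Pr(|X|>x)\le2\exp\{-x^2/(cL^2)\}.
\end{equation}
A half-space may be open or closed, and we count the empty set and the whole space as half-spaces.

\section{Imputation methods}\label{sec3}

Take a vector $b\in\R^p$, estimates $\hat\phi_i\in[0,1]$, and non-random imputation weights $\omega_j>0$. For $j\in s_d$, let $e_j(b)=(y_j-z_j^\top b)/\sqrt{v_j}$ and $\tilde\omega_j=\omega_j/\sum_{k\in s_d}\omega_k$. We form a table with a row for each $i\in s_m$ and a column for each $j\in\{0\}\cup s_d$. Its cells carry the values and probabilities
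\begin{equation}\label{table}
y_{i0}=0,\quad \psi_{i0}=1-\hat\phi_i;\qquad y_{ij}=z_i^\top b+\sqrt{v_i}\,e_j(b),\quad \psi_{ij}=\hat\phi_i\tilde\omega_j.
\end{equation}
If $m=0$, we put $\psi_{i0}=1$. A \emph{draw} selects one cell in each row, cell $(i,j)$ having probability $\psi_{ij}$, and imputes its value. Thus $y_i^*$ has distribution function $\hat P_i(t)=\sum_j\psi_{ij}1(y_{ij}\le t)$. The function $\bar F_I=E_I(\hat F_I)$ is the same for all draws. It is a zero inflated form of the estimator of Chambers and Dunstan (1986).

\subsection{Gelein--Chauvet random imputation}\label{ssec31}

This method takes $\hat\phi_i=f(u_i,\hat\gamma_r)$, for some estimator $\hat\gamma_r$ computed on $s_r$, and $b=\hat B_{ar}$, where
\[
\hat B_{ar}=\hat G_{ar}^{-1}\frac1N\sum_{i\in s_r}\omega_iv_i^{-1}z_iy_i,\qquad
\hat G_r=\frac1N\sum_{i\in s_r}\omega_i\hat\phi_ix_ix_i^\top,
\]
and $\hat G_{ar}$ is $\hat G_r$ with its eigenvalues below some $a>0$ raised to $a$. The rows are drawn independently.

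\subsection{Gelein--Chauvet balanced imputation}\label{ssec32}

Call a cell \emph{open} if its current probability lies in $(0,1)$. Given linear constraints, a \emph{flight phase} of the cube method repeats the following step. It picks a non-zero direction, supported on the open cells, which leaves the constraints unchanged. It then moves forwards or backwards along it until a new cell reaches $0$ or $1$, with probabilities that give the move mean zero. It stops when no such direction exists. At that time, the number of open cells is at most the number of constraints that involve them.

The balanced method uses the table of Section~\ref{ssec31} in two stages. It first draws the indicators $\eta_i^*$ of the non-zero columns, balancing $\sum_id_i\eta_i^*z_i^\top b$. It then draws the residuals $\epsilon_i^*$, balancing $\sum_id_i\eta_i^*\sqrt{v_i}\epsilon_i^*$. Each stage is a flight phase, followed by a draw for the last undecided recipient.

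We say that a draw is \emph{$K$-local} if it is the last term of a finite martingale of tables, started at (\ref{table}), whose rows are probability vectors, and in which each step changes at most $K$ rows, chosen before the step. Independent draws are $1$-local. In each stage of the balanced method there is one balancing equation, so that any two undecided recipients provide a direction. The method can thus be run two recipients at a time, in the manner of the fast algorithms of Chauvet and Till\'e (2006) and Hasler and Till\'e (2014). It is then $2$-local.

Some restriction on the directions is needed. Suppose that $\hat\phi_i=1/2$, that recipients with $z_i=0$ carry a fixed share of the weight, and that a fixed share of the residuals is positive. These recipients do not enter the first balancing equation, so the cube method is allowed to give them all the same $\eta_i^*$ in one step. Then $V_I\{\hat F_I(0)\}$ does not tend to zero.

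\subsection{Proposed minimum distance imputation}\label{ssec33}

We keep the table (\ref{table}), but we choose $b$ so that the residuals have nearly the same distribution in all half-spaces. Let $\mathcal A$ be the family of non-empty sets $\{j\in s_d:x_j\in H\}$, where $H$ is a half-space. Put
\begin{equation}\label{D}
\begin{split}
\hat R_{A,b}(t)&=\frac1{|A|}\sum_{j\in A}1\{e_j(b)\le t\},\\
D(b)&=\frac mn\max_{A\in\mathcal A}\Big(\frac{|A|}m\Big)^{3/4}\|\hat R_{A,b}-\hat R_{s_d,b}\|_\infty,
\end{split}
\end{equation}
with $D=0$ if $m=0$. The exponent $3/4$ gives small groups of donors enough weight to control outlying recipients, without letting their noise dominate. For $\kappa\ge0$, let $\tilde B_\kappa$ be a measurable choice which minimizes
\[
D(b)+\kappa\|b-\hat B_{ar}\|
\]
up to $1/n$. Our basic choice is $\tilde B_0$. The penalty serves only for the total.

If $f(u,\gamma)=f_0(u^\top\gamma)$ with $f_0$ non-decreasing, we also propose to use $\hat\phi_i=f_0(u_i^\top\tilde\gamma)$, where $\tilde\gamma$ minimizes, up to $1$,
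\begin{equation}\label{D0}
D_0(\gamma')=\max_H\Big|\sum_{i\in s_r}1(u_i\in H)\{\eta_i-f_0(u_i^\top\gamma')\}\Big|.
\end{equation}
Fitting a model by making the residuals nearly independent of the regressors goes back to Manski (1983); see also Brown and Wegkamp (2002). The criterion (\ref{D0}) follows the idea of Yatracos (1985).

\subsection{Proposed balanced imputation}\label{ssec34}

The following \emph{fully balanced draw} applies to any table (\ref{table}).
\begin{enumerate}
\item While there are at least $16$ open cells, do the following. Sort the open cells by their values $y_{ij}$, and cut the list into consecutive blocks of $8$ cells, the last one possibly shorter. Run a flight phase which keeps fixed the row sums, the sum $\sum_{i,j}d_iy_{ij}\psi_{ij}$, and the sum of $d_i\psi_{ij}$ over each block.
\item Run a flight phase which keeps fixed only the row sums and $\sum_{i,j}d_iy_{ij}\psi_{ij}$.
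\item In any row that still has open cells, select one with the current probabilities.
\end{enumerate}
The directions are arbitrary. Every move has mean zero, so this is a draw. Forming new blocks at each round is a device from discrepancy theory (Beck and Fiala, 1981; Bohus, 1990). We call a draw \emph{admissible} if it is fully balanced, or $K$-local for a fixed $K$.

\section{Properties of the methods}\label{sec4}

Limits are taken along a sequence of populations with $n\to\infty$, the model parameters being fixed. Each result uses only some of the following assumptions, in which all constants are positive.
\begin{itemize}
\item[H1:] $C_1\le Nn^{-1}\pi_i\le C_2$ on $U$.
\item[H2:] $n|1-\pi_{ij}/(\pi_i\pi_j)|\le C_3$ for $i\ne j$.
\item[H3:] (a) $p_i\ge C_4$, and (b) $\phi_i\ge C_4'$, on $U$.
\item[H4:] $C_5\le N^{-1}n\omega_i\le C_6$ on $U$.
\item[H5:] The errors have mean $0$ and variance $\sigma^2<\infty$. On $U$, $C_7\le v_i\le C_8$ and $\|z_i\|\le C_9$. The eigenvalues of $G=N^{-1}\sum_{i\in U}\omega_i\pi_ip_i\phi_ix_ix_i^\top$ are at least $a$.
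\item[H6:] $E\|\hat\gamma_r-\gamma\|^2=O(n^{-1})$.
\item[H7:] $|f(u_i,\gamma')-f(u_i,\gamma)|\le C_{10}\|\gamma'-\gamma\|$ for all $i$ and $\gamma'$.
\item[H8:] $f(u,\gamma)=f_0(u^\top\gamma)$ with $f_0$ non-decreasing.
\item[H9:] For every $g\in[0,1]^U$, with mean $\bar g$,
\[
\Big\|N^{-1}\sum_{i\in U}(d_i\delta_i-1)g_i\Big\|_4\le C_{11}\{(\bar g/n)^{1/2}+n^{-1}\}.
\]
\end{itemize}
Assumptions (H1)--(H7) are those of Gelein and Chauvet (2018), with their moment condition placed in (H5). Under (H1), $\bar w\le C_2/(C_1n)$. Assumption (H8) covers logistic and probit models, and is an alternative to (H6)--(H7). Assumption (H9) concerns the sampling error only. Under (H1), it follows from the Rosenthal inequality of Shao (2000) when the $\delta_i$ are negatively associated. This is the case for stratified simple random sampling and for rejective sampling (Joag-Dev and Proschan, 1983).

We start with the errors due to sampling and to the draw.

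\begin{prop}\label{pdesign}
Under (H1)--(H2), uniformly in the values $y_i$,
\[
\sup_tE_p\{\hat F_N(t)-F_N(t)\}^2=O(n^{-1}),\qquad E_p\|\hat F_N-F_N\|_\infty^2=O(n^{-1}\log^2n).
\]
The factor $\log^2n$ is attained by some designs. It can be removed under (H9).
\end{prop}

\begin{prop}\label{pdraw}
Fix the data and the table.
\begin{itemize}
\item[(i)] For a $K$-local draw, $\big\|\,\|\hat F_I-\bar F_I\|_\infty\big\|_{\sg}\le c\sqrt{K\bar w}$.
\item[(ii)] Every outcome of the fully balanced draw satisfies
\[
\|\hat F_I-\bar F_I\|_\infty\le(8\log_2n+7)\bar w,\qquad
|\hat t_{yI}-E_I\hat t_{yI}|\le\max_{i,j,k}d_i|y_{ij}-y_{ik}|.
\]
\end{itemize}
\end{prop}

Under (H1), the fully balanced draw thus has imputation variance $O(n^{-2}\log^2n)$ at every $t$. The next result gives the exact rate of the existing methods.

\begin{prop}\label{pgc}
Use the table of Section~\ref{ssec31}.
\begin{itemize}
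\item[(i)] Under (H1)--(H7), for any admissible draw, both $E\|\hat F_I-\hat F_N\|_\infty^2$ and $\sup_tE\{\hat F_I(t)-F_N(t)\}^2$ are $O\{n^{-1}+Q(n^{-1/2})^2\}$.
\item[(ii)] Let $\Fe$ be any distribution with mean $0$ and $0<\sigma^2<\infty$. There are a sequence of populations and designs satisfying (H1)--(H9), and constants $c_1,c_2>0$, such that for large $n$ and any draw
\begin{align}
\|\hat F_I(t)-F_N(t)\|_2&\ge c_1\{\Fe(t+n^{-1/2})-\Fe(t)\}-c_2n^{-1/2}\quad\text{for all }t,\label{low1}\\
\sup_t\|\hat F_I(t)-F_N(t)\|_2&\ge c_1\{n^{-1/2}+Q(n^{-1/2})\}.\label{low2}
\end{align}
In these populations, every estimator of $F_N(0)$ has mean square error at least $c_1/n$.
\end{itemize}
\end{prop}

For non-degenerate errors, uniform consistency of these methods is therefore guaranteed exactly when $\Fe$ is continuous. The $\sqrt n$ rate is guaranteed exactly when $\Fe$ has a bounded density, since by subadditivity $Q(n^{-1/2})=O(n^{-1/2})$ if and only if $\Fe$ is Lipschitz. Moreover, the $o(1)$ of Gelein and Chauvet cannot be improved for their method under their assumptions, even at $t=0$. Indeed, given $a_n\downarrow0$ with $a_1=1/2$, apply (\ref{low1}) to the symmetric distribution on $[-1,1]$ which interpolates $\Fe(n^{-1/2})=1/2+a_n$ linearly.

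Our main result is that minimum distance imputation has no such limitation.

\begin{prop}\label{pmain}
Suppose that (H1), (H3a) and (H4) hold. Let $\Fe$, $\beta$ and the $z_i,v_i$ be arbitrary. Use $b=\tilde B_0$ and any admissible draw, and put $\Lambda=\sum_{i\in s_m}w_i\|\hat P_i-P_i\|_\infty$.
\begin{itemize}
\item[(i)] Under (H8), with $\hat\phi_i=f_0(u_i^\top\tilde\gamma)$, we have for all $n$, $s$ and $x>0$
\begin{equation}\label{dkw}
\Pr\big(\|\hat F_I-\hat F_N\|_\infty+\Lambda>x\mid s\big)\le2\exp\Big\{-\frac{nx^2}{C(p+q)}\Big\},
\end{equation}
where $C$ depends only on $C_2/C_1$, $C_6/C_5$, $C_4$ and $K$.
\item[(ii)] Under (H6)--(H7), with $\hat\phi_i=f(u_i,\hat\gamma_r)$, we have $E(\|\hat F_I-\hat F_N\|_\infty+\Lambda)^2=O(n^{-1})$.
\end{itemize}
In both cases, if (H2) holds then
\begin{equation}\label{final}
\sup_tE\{\hat F_I(t)-F_N(t)\}^2=O(n^{-1}),
\end{equation}
and if (H9) holds as well then $E\|\hat F_I-F_N\|_\infty^2=O(n^{-1})$.
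\end{prop}

The rate is optimal, by the last statement of Proposition~\ref{pgc}. By Proposition~\ref{pdesign}, a condition such as (H9) is needed for the last bound even with full response. The term $\Lambda$ adds up the errors made on the individual recipients, so that the result does not rely on cancellations between them. In particular, for a local draw, (i) and (ii) also hold for the error
\[
\sup_t\Big|\sum_{i\in s_m\cap U_0}w_i\{1(y_i^*\le t)-1(y_i\le t)\}\Big|
\]
in any fixed domain $U_0$, which the imputer need not know.

Quantiles inherit the rate. Let $t_\alpha=\inf\{t:F_N(t)\ge\alpha\}$, and define $\hat t_\alpha$ from $\hat F_I$ in the same way. Suppose that for some $\tau=\tau_N$ and fixed $c_0,x_0>0$,
\[
EF_N(\tau-x)\le\alpha-c_0x\quad\text{and}\quad EF_N(\tau+x)\ge\alpha+c_0x,\qquad0<x\le x_0.
\]
If $|\hat t_\alpha-\tau|>x$, then $|\hat F_I-EF_N|\ge c_0x$ at $\tau-x$ or at $\tau+x$. By (\ref{final}) and $V\{F_N(t)\}\le1/(4N)$, this has probability $O\{1/(nx^2)\}$. The same argument applies to $t_\alpha$, so that $\hat t_\alpha-t_\alpha=O_p(n^{-1/2})$.

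With a positive penalty, the same file also serves for the total. The next result extends Proposition~2 of Gelein and Chauvet (2018) to balanced draws.

\begin{prop}\label{ptotal}
Suppose that (H1)--(H7) hold, and fix $\kappa>0$. Use $\hat\phi_i=f(u_i,\hat\gamma_r)$, either $b=\hat B_{ar}$ or $b=\tilde B_\kappa$, and any admissible draw. Then $E\{N^{-1}(\hat t_{yI}-t_y)\}^2=O(n^{-1})$. For $b=\tilde B_\kappa$, the conclusions of Proposition~\ref{pmain} in case (ii) hold as well.
\end{prop}

Finally, if only the marginal distribution matters, we can do without (H1) and without knowing $f_0$. We use weights that balance a class of functions, an idea from causal inference (see Kallus, 2020). Let $\mathcal C$ be the family of sets $\{i\in s:(z_i,\sqrt{v_i})\in H,\ u_i\in H'\}$, where $H$ and $H'$ are half-spaces. Without looking at the $y_j$, choose $\nu_j\in[0,w_j/C_4]$, $j\in s_r$, to minimize
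\[
\Gamma(\nu)=\max_{A\in\mathcal C}\Big|\sum_{j\in A\cap s_r}\nu_j-\sum_{i\in A\cap s_m}w_i\Big|.
\]
Each recipient independently receives $y_j$ with probability proportional to $\nu_j$, or $0$ if all the $\nu_j$ vanish. This hot-deck ignores the recipient's own auxiliary variables, so it gives no guarantee for $\Lambda$ or for domains.

\begin{prop}\label{phot}
Suppose only that (H3a) and (H8) hold, with $C_4$ known and $f_0$ possibly unknown. For this hot-deck, any design and any $x>0$,
\[
\Pr\big(\|\hat F_I-\hat F_N\|_\infty>x\mid s\big)\le2\exp\Big\{-\frac{C_4^2x^2}{c(p+q)\sum_{i\in s}w_i^2}\Big\}.
\]
\end{prop}

\section{Conclusion}\label{sec5}

The smoothness needed by mixture regression imputation comes from the use of least squares. With a minimum distance fit, the distribution function is preserved at the optimal rate for all errors, and a balanced draw makes its imputation variance negligible.

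We have not treated limit distributions or variance estimation for quantiles, and we report no simulations. Computation also deserves further work. The criterion $D$ depends on $b$ only through the ordering of the residuals, so it can be minimized in polynomial time for fixed $p$, but the degree grows with $p$. An exact minimum is not required, since Lemma~\ref{lkey} gives a guarantee for any $b$ in terms of the observed value $D(b)$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
An, Z., Dagdoug, M. and Haziza, D. (2026). Variable selection for linear regression imputation in surveys. arXiv:2603.04576.

Beck, J. and Fiala, T. (1981). ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3.

Bohus, G. (1990). On the discrepancy of 3 permutations. \emph{Random Structures Algorithms} 1.

Boistard, H., Chauvet, G. and Haziza, D. (2016). Doubly robust inference for the distribution function in the presence of missing survey data. \emph{Scand. J. Statist.} 43.

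Brown, D. and Wegkamp, M. (2002). Weighted minimum mean-square distance from independence estimation. \emph{Econometrica} 70.

Chambers, R. and Dunstan, R. (1986). Estimating distribution functions from survey data. \emph{Biometrika} 73.

Chauvet, G. (2014). A note on the consistency of the Narain--Horvitz--Thompson estimator. arXiv:1412.2887.

Chauvet, G., Deville, J.-C. and Haziza, D. (2011). On balanced random imputation in surveys. \emph{Biometrika} 98.

Chauvet, G. and Do Paco, W. (2018). Exact balanced random imputation for sample survey data. \emph{Comput. Statist. Data Anal.} 128; arXiv:1608.04867.

Chauvet, G. and Till\'e, Y. (2006). A fast algorithm for balanced sampling. \emph{Comput. Statist.} 21.

Chen, J., Rao, J.N.K. and Sitter, R. (2000). Efficient random imputation for missing data in complex surveys. \emph{Statist. Sinica} 10.

Chen, S. and Yu, C. (2016). Parameter estimation through semiparametric quantile regression imputation. \emph{Electron. J. Statist.} 10.

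Cheng, P. and Chu, C. (1996). Kernel estimation of distribution functions and quantiles with missing data. \emph{Statist. Sinica} 6.

Dagdoug, M. and Haziza, D. (2026). A debiased machine learning single-imputation framework for item nonresponse in surveys. arXiv:2611.01485.

Deville, J.-C. and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \emph{Biometrika} 91.

Finner, H. (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20.

Gelein, B. and Chauvet, G. (2018). Preserving the distribution function in surveys in case of imputation for zero inflated data. arXiv:1809.08872.

Hasler, C. and Till\'e, Y. (2014). Fast balanced sampling for highly stratified population. \emph{Comput. Statist. Data Anal.} 74.

Haziza, D., Nambeu, C.-O. and Chauvet, G. (2014). Doubly robust imputation procedures for finite population means in the presence of a large number of zeros. \emph{Canad. J. Statist.} 42.

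Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \emph{Ann. Statist.} 11.

Kallus, N. (2020). Generalized optimal matching methods for causal inference. \emph{J. Mach. Learn. Res.} 21.

Manski, C. (1983). Closest empirical distribution estimation. \emph{Econometrica} 51.

Narayanan, S. (2018). 3-wise independent random walks can be slightly unbounded. arXiv:1807.04910.

Qin, Y., Rao, J.N.K. and Ren, Q. (2008). Confidence intervals for marginal parameters under fractional linear regression imputation for missing data. \emph{J. Multivariate Anal.} 99.

Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.} 13.

van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Yatracos, Y. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13.
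\par}

\appendix

\section{Proof of Proposition \ref{pdesign}}

In all the proofs, $C$ depends only on $K$ and on the constants in the assumptions in force. When (H5) is assumed, it may also depend on $p$ and $\beta$. The first lemma is the classical dyadic argument of Rademacher and Menshov.

\begin{lemma}\label{lchain}
Let $\hat\mu_1,\dots,\hat\mu_M$ be non-negative random variables with means $\mu_j$, where $\sum_j\mu_j\le1$. For $g\in[0,1]^M$, put $\mu(g)=\sum_jg_j\mu_j$ and $X(g)=\sum_jg_j(\hat\mu_j-\mu_j)$. Suppose that $0<\theta\le1$ and that $\|X(g)\|_k\le\theta\sqrt{\mu(g)}+\theta^2$ for all $g$. Then $X^*=\max_l|\sum_{j\le l}(\hat\mu_j-\mu_j)|$ satisfies $\|X^*\|_k\le c\theta$ if $k\ge4$, and $\|X^*\|_k\le c\theta\log(2/\theta)$ if $k=2$.
\end{lemma}

\begin{proof}
We may assume that all $\mu_j>0$. Lay out consecutive intervals $I_j$ of lengths $\mu_j$, starting from $0$, and put $g_j^u=|I_j\cap[0,u]|/\mu_j$ for $u\in[0,1]$. Each partial sum equals some $X(g^u)$. The vector $g^u$ is non-decreasing in $u$, and $\mu(g^{u'}-g^u)\le u'-u$ for $u\le u'$. Choose an integer $L$ with $\theta/2<2^{-L}\le\theta$. By monotonicity, $X^*$ exceeds the maximum of $|X(g^u)|$ over the multiples $u$ of $2^{-L}$ by at most $\theta$.

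For such a $u$, the interval $[0,u]$ splits into dyadic intervals, with at most one of each length $2^{-l}$, $0\le l\le L$. There are $2^l$ dyadic intervals of this length, and the increment over each has norm at most $\theta2^{-l/2}+\theta^2\le3\theta2^{-l/2}$. Hence $\|X^*\|_k\le\theta+3\theta\sum_{l=0}^L2^{l/k-l/2}$.
\end{proof}

Order $U$ by the values $y_i$, and take $\hat\mu_i=d_i\delta_i/N$. With $g_i=1(y_i\le t)$, we have $\hat F_N(t)-F_N(t)=X(g)-\hat F_N(t)X(1,\dots,1)$. For any $g\in[0,1]^U$, (H1) and (H2) give
\[
E_pX(g)^2\le N^{-2}\sum_{i\in U}d_ig_i^2+C_3\bar g^2/n\le(C_1^{-1}+C_3)\bar g/n.
\]
This proves the pointwise bound. The uniform bounds follow for large $n$ from Lemma~\ref{lchain} with $\theta=C/\sqrt n$, taking $k=2$, or $k=4$ under (H9).

For sharpness, we use Theorem~1 of Narayanan (2018): there are pairwise independent fair bits $\delta_1,\dots,\delta_n$ with $E\max_l|\sum_{i\le l}(2\delta_i-1)|\ge c\sqrt n\log n$. Let $N=2n$. Select the first $n$ units with these bits, and complete the sample to size $n$ by simple random sampling among the other $n$ units. Then $\pi_i=1/2$, and $\pi_{ij}$ equals $1/4$ within each half and $(n-1)/(4n)$ between the halves. So (H1)--(H2) hold. If $y_i=i/N$, then $\hat F_N(l/N)-F_N(l/N)=N^{-1}\sum_{i\le l}(2\delta_i-1)$, which gives the lower bound.

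\section{Proof of Proposition \ref{pdraw}}

Chauvet (2014) used locality to bound the variance under the fast cube method. The next lemma is an exponential counterpart, similar to the inequality of Finner (1992).

\begin{lemma}\label{lholder}
Let a $K$-local draw select cell $(i,j(i))$ in row $i$. For any real numbers $a_{ij}$,
\[
E_I\exp\Big(\sum_ia_{ij(i)}\Big)\le\prod_i\big\{E_I\exp(Ka_{ij(i)})\big\}^{1/K}.
\]
\end{lemma}

\begin{proof}
Let $\psi(l)$ be the table after $l$ steps. Each $Y_i(l)=\sum_j\psi_{ij}(l)\exp(Ka_{ij})$ is a positive martingale. At each step, all of them are constant outside a set of at most $K$ rows, known in advance. By the conditional H\"older inequality, $\prod_iY_i(l)^{1/K}$ is a supermartingale. We compare its first and last terms.
\end{proof}

(i) Order the cells by their values, and take $\hat\mu_{ij}=w_i1\{j(i)=j\}$ in Lemma~\ref{lchain}. Put $\rho=K\bar w$. Since $e^x\le1+x+x^2$ for $|x|\le1$, Lemma~\ref{lholder} gives, for $|\lambda|\le1/\rho$,
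\[
E_Ie^{\lambda X(g)}\le\exp\Big\{K\lambda^2\sum_iw_i^2V_I(g_{ij(i)})\Big\}\le\exp\{\lambda^2\rho\mu(g)\}.
\]
We use $|x|^k\le(k/\lambda)^ke^{-k}(e^{\lambda x}+e^{-\lambda x})$, with $\lambda$ the smaller of $1/\rho$ and $\sqrt{k/\{\rho\mu(g)\}}$. This yields $\|X(g)\|_k\le2\sqrt{k\rho\mu(g)}+2k\rho$. For $k\ge4$, Lemma~\ref{lchain} with $\theta=2\sqrt{k\rho}$ gives $\|X^*\|_k\le c\sqrt{k\rho}$. If $\theta>1$, this bound is trivial because $X^*\le1$. Since $\|\hat F_I-\bar F_I\|_\infty\le X^*$, the result follows.

(ii) Suppose that a round of Step~1 starts with $M\ge16$ open cells and ends with $M'$. A row with an open cell has at least two, so that
\[
M'\le M'/2+\lceil M/8\rceil+1.
\]
Hence $M'\le M/4+15/4\le M/2$. The table has at most $n^2$ cells, so there are at most $2\log_2n$ rounds.

Fix $t$, and follow the sum $\sum_{i,j}w_i\psi_{ij}1(y_{ij}\le t)$. In a round, the open cells with $y_{ij}\le t$ form complete blocks, whose contributions are constant, and a part of one block. The change on this part is the opposite of the change on the rest of that block. One of these two sets has at most $4$ cells, so the sum moves by at most $4\bar w$. After Step~1, at most $7$ rows are undecided, and each can still move the sum by at most $\bar w$. This proves the first bound.

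If $l$ rows are undecided after Step~2, then $2l\le l+1$, so $l\le1$. The sum $\sum_{i,j}d_iy_{ij}\psi_{ij}$ changes only in Step~3, through this one row. This proves the second bound.

\section{Proof of Proposition \ref{pgc}}

\begin{lemma}\label{lvc}
Let $\xi_1,\dots,\xi_M$ be independent random points of $\R^k$, let $a_j$ be real numbers, and put $S^2=\sum_ja_j^2$. Let $\mathcal E$ be a family of intersections of at most three half-spaces. Suppose that $0<\rho\le1$, and that $\sum_ja_j^21(\xi_j\in A)\le\rho S^2$ always holds for all $A\in\mathcal E$. Then
\[
\Big\|\sup_{A\in\mathcal E}\Big|\sum_ja_j\{1(\xi_j\in A)-\Pr(\xi_j\in A)\}\Big|\,\Big\|_{\sg}\le cS\sqrt{k\rho\log(e/\rho)}.
\]
\end{lemma}

\begin{proof}
We use three standard results from van der Vaart and Wellner (1996). Take $S=1$, and add the empty set to $\mathcal E$. By symmetrization (their Lemma~2.3.6), it suffices to bound the supremum of $|\sum_j\pm a_j1(\xi_j\in A)|$, with independent fair signs and fixed $\xi_j$. This process has sub-Gaussian increments for the $L_2$ distance of the probability measure with masses $a_j^2$ at the $\xi_j$. For this distance, every set lies within $\sqrt\rho$ of the empty set. The family has Vapnik--Chervonenkis dimension at most $ck$, so its covering numbers are at most $(e/u)^{ck}$ for radii $u\le1$ (their Theorem~2.6.4). The entropy bound in the sub-Gaussian norm (their Corollary~2.2.5) gives $c\int_0^{\sqrt\rho}\sqrt{k\log(e/u)}\,du$, which is of the stated order.
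\end{proof}

We use this lemma with $\rho=1$ unless stated otherwise. Put $h=b-\beta$, $t_i=(t-z_i^\top\beta)/\sqrt{v_i}$, and
\begin{align*}
J_i(t)&=\sum_{j\in s_d}\tilde\omega_j\{\Fe(t_i+(x_j-x_i)^\top h)-\Fe(t_i)\},\\
L(b)&=\sum_{i\in s_m}w_i\phi_i\sum_{j\in s_d}\tilde\omega_jQ(|(x_j-x_i)^\top h|),\qquad
\Delta=\sum_{i\in s_m}w_i|\hat\phi_i-\phi_i|.
\end{align*}
Also let
\[
Z_0=\frac1n\max_H\Big|\sum_{i\in s}1(x_i\in H)(r_i\eta_i-p_i\phi_i)\Big|.
\]
Lemma~\ref{lvc}, applied to the points $(x_i,r_i\eta_i)$, gives $\|Z_0\|_{\sg}\le c\sqrt{p/n}$ given $s$. Under (H3a), every half-space $H$ satisfies
\begin{equation}\label{transfer}
C_4\sum_{i\in s}\phi_i1(x_i\in H)\le\sum_{j\in s_d}1(x_j\in H)+nZ_0.
\end{equation}

\begin{lemma}\label{ldec}
Suppose that (H1), (H3a) and (H4) hold. There is a random variable $Z$, with $\|Z\|_{\sg}\le C\sqrt{p/n}$ given $s$, such that simultaneously for all $b$ and all $\hat\phi_i$,
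\begin{align}
\Big\|\bar F_I-\hat F_N-\sum_{i\in s_m}w_i\phi_iJ_i\Big\|_\infty&\le\Delta+Z,\label{dec1}\\
\max\{\|\bar F_I-\hat F_N\|_\infty,\Lambda\}&\le L(b)+\Delta+Z.\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
For $j\in s_d$, we have $e_j(b)=\epsilon_j-x_j^\top h$, so that
\begin{equation}\label{yij}
y_{ij}=z_i^\top\beta+\sqrt{v_i}\{\epsilon_j+(x_i-x_j)^\top h\}.
\end{equation}
Suppose that $m\ge1$. With $S_i(t)=\sum_{j\in s_d}\tilde\omega_j1\{\epsilon_j\le t_i+(x_j-x_i)^\top h\}$, we obtain
\[
\hat P_i(t)-P_i(t)=(\hat\phi_i-\phi_i)\{S_i(t)-1(t\ge0)\}+\phi_i\{S_i(t)-\Fe(t_i)\}.
\]
Hence
\begin{equation}\label{unit}
\|\hat P_i-P_i-\phi_iJ_i\|_\infty\le|\hat\phi_i-\phi_i|+\phi_iZ_1,
\end{equation}
where
\[
Z_1=\sup_{u,h}\Big|\sum_{j\in s_d}\tilde\omega_j\{1(\epsilon_j\le u+x_j^\top h)-\Fe(u+x_j^\top h)\}\Big|\le1.
\]
If $m=0$, then (\ref{unit}) holds with $Z_1=1$.

By (H4), $\tilde\omega_j\le C/m$. Lemma~\ref{lvc}, applied given $s_d$ to the points $(x_j,\epsilon_j)$, yields $\|mZ_1\|_{\sg}\le C\sqrt{pn}$. By (\ref{transfer}) with $H=\R^p$,
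\begin{equation}\label{Phi}
\Phi:=\sum_{i\in s_m}w_i\phi_i\le C(m/n+Z_0).
\end{equation}
Thus $\Phi Z_1\le C(mZ_1/n+Z_0)$, and $\|\Phi Z_1\|_{\sg}\le C\sqrt{p/n}$. Finally,
\[
\bar F_I-\hat F_N=\sum_{i\in s_m}w_i(\hat P_i-P_i)+T,\qquad T(t)=\sum_{i\in s_m}w_i\{P_i(t)-1(y_i\le t)\},
\]
and Lemma~\ref{lvc}, given $s_m$, yields $\big\|\,\|T\|_\infty\big\|_{\sg}\le c\sqrt{\bar w}$. We take $Z=\Phi Z_1+\|T\|_\infty$. Summing (\ref{unit}) gives both inequalities, since $\sum_{i\in s_m}w_i\phi_i\|J_i\|_\infty\le L(b)$.
\end{proof}

The next lemma is Proposition~1 of Gelein and Chauvet (2018). We include a short proof.

\begin{lemma}\label{lB}
Under (H1)--(H7), $E\|\hat B_{ar}-\beta\|^2=O(n^{-1})$.
\end{lemma}

\begin{proof}
Let $\tilde G_r$ be $\hat G_r$ with $\phi_i$ in place of $\hat\phi_i$. We have $\|\hat G_{ar}^{-1}\|\le a^{-1}$ and
\[
\hat G_{ar}(\hat B_{ar}-\beta)=\frac1N\sum_{i\in s_r}\omega_iv_i^{-1}z_i(y_i-\phi_iz_i^\top\beta)+(\tilde G_r-\hat G_{ar})\beta.
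\]
Given $s_r$, the first term is a sum of at most $n$ independent centred vectors with second moments $O(n^{-2})$. For the second term, Weyl's inequality and (H5) give $\|\hat G_{ar}-\hat G_r\|\le\|\hat G_r-G\|$. Also, $\|\hat G_r-\tilde G_r\|\le C\|\hat\gamma_r-\gamma\|$. Finally, $\tilde G_r$ has mean $G$, and the variances of its entries are at most $Cn^{-2}(\sum_i\pi_i+\sum_{i\ne j}|\pi_{ij}-\pi_i\pi_j|)=O(n^{-1})$.
\end{proof}

(i) By subadditivity, $Q(x)\le(1+x\sqrt n)Q(n^{-1/2})$. The $x_i$ are bounded, so
\[
L(\hat B_{ar})\le(1+C\sqrt n\|\hat B_{ar}-\beta\|)\,Q(n^{-1/2}).
\]
Also, $\Delta\le C_{10}\|\hat\gamma_r-\gamma\|$. We conclude with (\ref{dec2}), Lemma~\ref{lB} and Propositions~\ref{pdesign} and~\ref{pdraw}.

(ii) Take $n=N$ even and $s=U$, so that $\hat F_N=F_N$. Let $\omega_i=v_i=1$, $\beta=0$, $f\equiv1/2$ and $\hat\gamma_r=\gamma$. Half of the units have $z_i=0$ and $p_i=1$. The others have $z_i=1$ and $p_i=1/2$. Then $G=1/8$, and all the assumptions hold with $a=1/16$. By the central limit theorem, $\sqrt n\hat B_{ar}$ converges in distribution to $\mathcal N(0,8\sigma^2)$. All recipients have $z_i=1$, so that
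\[
\sum_{i\in s_m}w_i\phi_iJ_i(t)=W\{\Fe(t-\hat B_{ar})-\Fe(t)\},\qquad W=\frac{|s_m|}{2n}\sum_{j\in s_d}\tilde\omega_j1(z_j=0),
\]
and $W\to\frac18\cdot\frac23=\frac1{12}$ in probability. The event $\{W\ge1/13,\ \hat B_{ar}\le-n^{-1/2}\}$ therefore has a positive limiting probability. On this event, the sum above is at least $\{\Fe(t+n^{-1/2})-\Fe(t)\}/13$. By Jensen's inequality, $\|\hat F_I(t)-F_N(t)\|_2\ge\|\bar F_I(t)-F_N(t)\|_2$. So (\ref{low1}) follows from (\ref{dec1}), where $\Delta=0$.

Next, $\vartheta=\Pr(y_i>0)$ lies in $(0,1/2]$. Given the observed data, $F_N(0)$ has variance $|s_m|\vartheta(1-\vartheta)/n^2$. Every estimator of $F_N(0)$ thus has mean square error at least $\vartheta(1-\vartheta)/(4n)$. In particular, $n^{-1/2}$ is at most a constant times the left side of (\ref{low2}). Taking the supremum in (\ref{low1}) shows that the same is true of $Q(n^{-1/2})$. This proves (\ref{low2}), after decreasing $c_1$.

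\section{Proof of Proposition \ref{pmain}}

The main step is to show that the observed criterion $D$ controls the bias $L$, whatever the errors and the regressors.

\begin{lemma}\label{lkey}
Suppose that (H1), (H3a) and (H4) hold. There is a random variable $Z_2$, with $\|Z_2\|_{\sg}\le c\sqrt{p/n}$ given $s$, such that $D(\beta)\le2Z_2$ and
\[
L(b)\le C\{D(b)+Z_0+Z_2\}\quad\text{for all }b\in\R^p.
\]
\end{lemma}

\begin{proof}
If $m=0$, we have $L=D=0$ and we take $Z_2=0$. Otherwise, let
\begin{align*}
R_{A,b}(t)&=\frac1{|A|}\sum_{j\in A}\Fe(t+x_j^\top h),\\
Z_2&=\frac mn\sup_b\max_{A\in\mathcal A}\Big(\frac{|A|}m\Big)^{3/4}\|\hat R_{A,b}-R_{A,b}\|_\infty.
\end{align*}
Since $R_{A,\beta}=\Fe$ for all $A$, we have $D(\beta)\le2Z_2$.

Let $Y_l$ be the supremum of $|A|\,\|\hat R_{A,b}-R_{A,b}\|_\infty$ over all $b$ and all $A\in\mathcal A$ with $|A|\le2^{-l}m$, or $0$ if there is no such $A$. Given $s_d$, we apply Lemma~\ref{lvc} to the points $(x_j,\epsilon_j)$, with $\rho=2^{-l}$. This gives $\|Y_l\|_{\sg}\le c\sqrt{pm2^{-l}(l+1)}$. Grouping the sets by size, we get $Z_2\le n^{-1}\sum_{l\ge0}2^{(l+1)/4}Y_l$. The series $\sum_l2^{-l/4}\sqrt{l+1}$ converges, so that $\|Z_2\|_{\sg}\le c\sqrt{p/n}$.

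The rest of the proof is deterministic. Fix $b$. Put $\zeta_i=x_i^\top h$, let $\zeta$ be a median of $(\zeta_j)_{j\in s_d}$, and put $Q_i=Q(|\zeta_i-\zeta|)$ for $i\in s$. With $\theta=(n/m)\{D(b)+Z_2\}$, we have
\begin{equation}\label{close}
\|R_{A,b}-\hat R_{s_d,b}\|_\infty\le\theta(m/|A|)^{3/4}\quad\text{for all }A\in\mathcal A.
\end{equation}
Rank the donors with $\zeta_j>\zeta$ by decreasing $\zeta_j$, and let $j$ be the $k$-th one. The sets $A=\{l\in s_d:\zeta_l\ge\zeta_j\}$ and $A'=\{l\in s_d:\zeta_l\le\zeta\}$ belong to $\mathcal A$, and $k\le|A|\le m/2\le|A'|$. Since $\Fe$ is non-decreasing,
\[
R_{A,b}(t)-R_{A',b}(t)\ge\Fe(t+\zeta_j)-\Fe(t+\zeta)\quad\text{for all }t.
\]
Taking the supremum and using (\ref{close}) twice gives $Q_j\le2\theta(m/k)^{3/4}$. The donors with $\zeta_j<\zeta$ are treated symmetrically, and those with $\zeta_j=\zeta$ have $Q_j=0$. As $\sum_{k\le m}k^{-3/4}\le4m^{1/4}$, we obtain
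\begin{equation}\label{donors}
\frac1n\sum_{j\in s_d}Q_j\le16\{D(b)+Z_2\}.
\end{equation}

We now pass from the donors to the recipients. For $0<\lambda<1$, the set $\{x:Q(|x^\top h-\zeta|)>\lambda\}$ is a union of two disjoint half-spaces. We apply (\ref{transfer}) to both and integrate over $\lambda$, which gives
\begin{equation}\label{recip}
C_4\sum_{i\in s}\phi_iQ_i\le\sum_{j\in s_d}Q_j+2nZ_0.
\end{equation}
By subadditivity, $Q(|\zeta_j-\zeta_i|)\le Q_i+Q_j$. Hence
\[
L(b)\le\bar w\sum_{i\in s}\phi_iQ_i+\Phi\sum_{j\in s_d}\tilde\omega_jQ_j\le C\Big(\frac1n\sum_{j\in s_d}Q_j+Z_0\Big).
\]
For the first term we used (\ref{recip}). For the second we used (\ref{Phi}), together with $\tilde\omega_j\le C/m$ and $\sum_j\tilde\omega_jQ_j\le1$. The lemma follows from (\ref{donors}).
\end{proof}

By definition, $D(\tilde B_0)\le D(\beta)+1/n\le2Z_2+1/n$. Lemmas~\ref{ldec} and~\ref{lkey} hold for all $b$ at once, so they apply to $\tilde B_0$. Together with Proposition~\ref{pdraw}, they give
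\begin{equation}\label{master}
\|\hat F_I-\hat F_N\|_\infty+\Lambda\le2\Delta+Z',\qquad\|Z'\|_{\sg}\le C\sqrt{p/n}\ \text{ given }s.
\end{equation}
In case (ii), $\Delta\le C_{10}\|\hat\gamma_r-\gamma\|$, and the result follows from (H6).

In case (i), $D_0(\tilde\gamma)\le D_0(\gamma)+1$. Hence, for every half-space $H$,
\[
\Big|\sum_{i\in s_r}1(u_i\in H)(\hat\phi_i-\phi_i)\Big|\le2D_0(\gamma)+1.
\]
The difference $\hat\phi_i-\phi_i$ is non-negative when $u_i^\top(\tilde\gamma-\gamma)\ge0$, and non-positive otherwise. Therefore $\sum_{i\in s_r}|\hat\phi_i-\phi_i|\le4D_0(\gamma)+2$. Next,
\[
|\hat\phi_i-\phi_i|=\int_0^1\{1(\phi_i\le\lambda<\hat\phi_i)+1(\hat\phi_i\le\lambda<\phi_i)\}\,d\lambda,
\]
and each indicator says that $u_i$ lies in an intersection of two half-spaces. With $Z_3=\max_{H,H'}|\sum_{i\in s}1(u_i\in H\cap H')(r_i-p_i)|$, we obtain
\[
C_4\sum_{i\in s}|\hat\phi_i-\phi_i|\le4D_0(\gamma)+2+2Z_3.
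\]
We apply Lemma~\ref{lvc} to the points $(u_i,\eta_i)$ given $s_r$, and to the points $(u_i,r_i)$ given $s$. It shows that $\|D_0(\gamma)\|_{\sg}$ and $\|Z_3\|_{\sg}$ are at most $c\sqrt{qn}$. Thus $\|\Delta\|_{\sg}\le C\sqrt{q/n}$, and (\ref{dkw}) follows from (\ref{master}) and (\ref{tail}).

The statements on $F_N$ follow from Proposition~\ref{pdesign}. The error in a domain $U_0$ is at most $\Lambda$, plus the versions of $\|T\|_\infty$ and $\|\hat F_I-\bar F_I\|_\infty$ with weights $w_i1(i\in U_0)$. For a local draw, the proofs above bound these two terms without change.

\section{Proof of Proposition \ref{ptotal}}

By the definition of $\tilde B_\kappa$ and Lemma~\ref{lkey},
\[
D(\tilde B_\kappa)+\kappa\|\tilde B_\kappa-\hat B_{ar}\|\le2Z_2+\kappa\|\beta-\hat B_{ar}\|+1/n.
\]
By Lemma~\ref{lB}, both $D(\tilde B_\kappa)$ and $\|\tilde B_\kappa-\beta\|$ have second moment $O(n^{-1})$. The statements on the distribution function now follow as in the previous proof. For both choices of $b$, we have $E\|h\|^2=O(n^{-1})$.

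We write $\hat t_{yI}-t_y=T_1+T_2+T_3+T_4$, where
\begin{align*}
T_1&=\sum_{i\in s}d_iy_i-t_y,& T_2&=\sum_{i\in s_m}d_i(\phi_iz_i^\top\beta-y_i),\\
T_3&=\sum_{i\in s_m}d_i(E_Iy_i^*-\phi_iz_i^\top\beta),& T_4&=\sum_{i\in s_m}d_i(y_i^*-E_Iy_i^*).
\end{align*}
We show that each term has second moment $O(N^2/n)$. By (H1)--(H2), $E_pT_1^2\le C(N/n)\sum_{i\in U}y_i^2$. Given $s_m$, the terms of $T_2$ are independent and centred, with variances $O(N^2/n^2)$.

For $T_3$, put $\bar\epsilon=\sum_{j\in s_d}\tilde\omega_j\epsilon_j$. By (\ref{yij}),
\[
|T_3|\le CN\{\|\hat\gamma_r-\gamma\|+|\bar\epsilon|+\|h\|+1(m=0)\}.
\]
Chebyshev's inequality and (H3) give $\Pr(m\le C_4C_4'n/2)=O(n^{-1})$. Since $E(\bar\epsilon^2\mid s_d)\le C/m$ for $m\ge1$, we get $E\bar\epsilon^2=O(n^{-1})$, as required.

For $T_4$, consider the martingales $d_i\sum_j\psi_{ij}(l)y_{ij}$. At each step, the square of the sum of their increments is at most $K$ times the sum of their squares. For a local draw, this is the Cauchy--Schwarz inequality. For the fully balanced draw it holds with $K=1$, since either the sum is zero or only one row moves. By orthogonality of martingale increments and (\ref{yij}),
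\[
E_IT_4^2\le K\sum_{i\in s_m}d_i^2V_I(y_i^*)\le C\frac{N^2}n\Big(1+\|h\|^2+\sum_{j\in s_d}\tilde\omega_j\epsilon_j^2\Big),
\]
which has expectation $O(N^2/n)$.

\section{Proof of Proposition \ref{phot}}

We work given $s$, and put $S^2=\sum_{i\in s}w_i^2$. The weights $\nu_j^0=w_j(1-p_j)/p_j$ are feasible, so that
\[
\Gamma(\nu)\le\Gamma(\nu^0)=\max_{A\in\mathcal C}\Big|\sum_{i\in A}\frac{w_i}{p_i}(r_i-p_i)\Big|.
\]
Lemma~\ref{lvc}, applied to the points $(z_i,\sqrt{v_i},u_i,r_i)$, gives $\|\Gamma(\nu)\|_{\sg}\le cS\sqrt{p+q}/C_4$.

We have $P_i(t)=(1-\phi_i)1(t\ge0)+\phi_i\Fe(t_i)$, and
\[
\phi_i\Fe(t_i)=\int_0^1\!\!\int1(\phi_i>\lambda)\,1(z_i^\top\beta+\sqrt{v_i}\,e\le t)\,d\Fe(e)\,d\lambda.
\]
As functions of $i$, the three quantities $1$, $\phi_i$ and $\phi_i\Fe(t_i)$ are thus mixtures of indicators of sets in $\mathcal C$. Hence $\|\sum_{j\in s_r}\nu_jP_j-\sum_{i\in s_m}w_iP_i\|_\infty\le3\Gamma(\nu)$. Since $s\in\mathcal C$, the sums $\sum_{j\in s_r}\nu_j$ and $\sum_{i\in s_m}w_i$ differ by at most $\Gamma(\nu)$. So do $E_I\sum_{i\in s_m}w_i1(y_i^*\le t)$ and $\sum_{j\in s_r}\nu_j1(y_j\le t)$. With $T$ as in the proof of Lemma~\ref{ldec}, we obtain
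\[
\|\hat F_I-\hat F_N\|_\infty\le4\Gamma(\nu)+\|T\|_\infty+\sup_t\Big|\sum_{j\in s_r}\nu_j\{1(y_j\le t)-P_j(t)\}\Big|+\|\hat F_I-E_I\hat F_I\|_\infty.
\]
We apply Lemma~\ref{lvc} to the second and third terms given $s_r$, and to the fourth given the data. Each has sub-Gaussian norm at most $cS/C_4$, and (\ref{tail}) completes the proof.

\end{document}
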